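\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Termination of flips and anticanonical divisors]{Termination of flips on varieties with\\ an anticanonical Calabi--Yau divisor}
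\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective $\Q$-factorial variety of any dimension with an anticanonical divisor $S$ such that $(X,S)$ is plt. We prove that every MMP on $X$ terminates, provided that Weil divisors have bounded Cartier index on the terminal minimal models of the Calabi--Yau pair induced on $S$. This holds whenever that pair has finitely many minimal models up to isomorphism. No bigness assumption is made, and the extremal rays may be chosen arbitrarily. The result is proved for NQC generalised pairs with real coefficients.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The subject of this paper is the termination of flips when the extremal rays are chosen without any rule. Lazi\'c and Tsakanikas \cite{LT} reduced the existence of \emph{one} terminating MMP for a $\Q$-factorial NQC log canonical generalised pair to the existence of minimal models of smooth varieties. A proof of the existence of minimal models for generalised pairs with rational coefficients has since appeared in \cite{OAIa}. Whether \emph{every} MMP terminates is still unknown.

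We treat a class of uniruled varieties of arbitrary dimension: those which carry an anticanonical divisor with plt singularities. Such a divisor is Calabi--Yau by adjunction. We show that termination on the ambient variety follows from a property of this divisor alone.

\begin{dfn}\label{dfn:bounded}
A projective klt generalised pair $(T,B_T+M_T)$ \emph{has bounded indices} if there is a positive integer $r$ with the following property: on each projective $\Q$-factorial terminal generalised pair which is crepant birational to $(T,B_T+M_T)$, the divisor $rD$ is Cartier for every Weil divisor $D$.
\end{dfn}

Our main result is as follows.

\begin{thm}\label{thm:main}
Let $(X,B+S+M)$ be a projective $\Q$-factorial NQC plt generalised pair with $S=\lfloor B+S\rfloor$, such that
\[K_X+B+S+M\equiv0.\]
Assume that for each component $T$ of $S$ the generalised pair $(T,B_T+M_T)$ given by adjunction has bounded indices. Then:
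\begin{enumerate}[\normalfont (a)]
\item there is a positive integer $R$ such that $RS'$ is Cartier on every model $X'$ of every $(K_X+B+M)$-MMP, where $S'$ is the strict transform of $S$,
\item every $(K_X+B+M)$-MMP terminates.
\end{enumerate}
\end{thm}

The assumption concerns only varieties of dimension $\dim X-1$. It involves neither the termination of flips in lower dimensions nor the normal bundle of $S$. For usual pairs it follows from the finiteness of minimal models up to isomorphism, which the Morrison--Kawamata cone conjecture predicts.

\begin{cor}\label{cor:cone}
Let $(X,B+S+M)$ be a projective $\Q$-factorial NQC plt generalised pair with $S=\lfloor B+S\rfloor$ and $K_X+B+S+M\equiv0$. Assume that, for each component $T$ of $S$, the varieties underlying the projective $\Q$-factorial terminal crepant models of $(T,B_T+M_T)$ form finitely many isomorphism classes. Then every $(K_X+B+M)$-MMP terminates.
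\end{cor}

Here are some cases in which nothing conjectural remains.

\begin{cor}\label{cor:smooth}
Let $X$ be a smooth projective variety and let $S\in|{-}K_X|$ be a smooth divisor. Assume that each component of $S$ is one of the following:
\begin{enumerate}[\normalfont (i)]
\item a variety of Picard number one, or a Mori dream space,
\item an abelian variety,
\item an irreducible holomorphic symplectic manifold,
\item a general hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1)^n$, where $n\geq4$.
\end{enumerate}
Then every $K_X$-MMP terminates.
\end{cor}

Theorem \ref{thm:main} is deduced from a statement about flops which needs no global assumption on the adjoint divisor.

\begin{thm}\label{thm:flops}
Let $(X,B+S+M)$ be a projective $\Q$-factorial NQC plt generalised pair with $S=\lfloor B+S\rfloor$. Assume that for each component $T$ of $S$ the generalised pair $(T,B_T+M_T)$ has bounded indices. Then conclusions {\normalfont (a)} and {\normalfont (b)} of Theorem \ref{thm:main} hold for those $(K_X+B+M)$-MMPs all of whose steps are $(K_X+B+S+M)$-trivial.
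\end{thm}

These results fall well short of the termination conjecture. They say nothing about uniruled varieties without an anticanonical divisor, and the proof does not extend to divisors $S$ whose components intersect. Nor do we prove that every Calabi--Yau pair has bounded indices.

\medskip

We next compare the results with earlier work. In arbitrary dimension, Hashizume \cite{Has26}, building on \cite{HQZ}, proved that every MMP of a klt pair terminates if the boundary or the log canonical divisor is big, and deduced the same for klt varieties with big anticanonical divisor. Example \ref{exa:blowup} gives varieties covered by Corollary \ref{cor:smooth} for which neither $K_X$ nor $-K_X$ is big. For fourfolds, termination with effective anticanonical class goes back to \cite{AHK07}, and termination for all rational boundaries is proved in \cite{OAIb}. The inductive method of \cite{Bir07} needs an effective log canonical divisor. The results of \cite{Tra26} on uniruled varieties assume termination in lower dimensions and exclude rationally connected varieties. The cone conjecture for rationally connected klt Calabi--Yau pairs, which is relevant to Corollary \ref{cor:cone} when $T$ is rationally connected, is the subject of \cite{RC26}.

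\medskip

The proof combines known techniques; what is new is the reduction to the divisor $S$. Along the MMP the log discrepancies of $(X,B+S+M)$ do not change. Hence the log discrepancies of $(X,B+M)$ change only through the orders of vanishing of $S$, whose denominators are controlled by the Cartier index of $S$. Moreover, the components of $S$ undergo only crepant transformations. In Section \ref{section:indices} we first pass from terminal models to all crepant models, by bend and break as in \cite{Kaw91}. We then lift the index bound from $S$ to $X$ by a standard depth argument. Thus all log discrepancies which occur lie in one discrete set. In Section \ref{section:termination} we conclude by Shokurov's argument \cite{Sho04}, which we adapt to generalised pairs. That argument requires the lower semicontinuity of minimal log discrepancies, recently proved by Landi \cite{Lan26}. This is the deepest input of the paper.

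\section{Preliminaries}

We work over $\C$, and varieties are normal and projective unless we say otherwise. A \emph{Weil divisor} has integer coefficients. For the theory of usual pairs see \cite{KM98,Kol13}.

\subsection{Generalised pairs}

A \emph{generalised pair}, or \emph{g-pair}, $(X,B+M)$ consists of a variety $X$, an effective $\R$-divisor $B$ on $X$, a birational morphism $f\colon W\to X$ and a nef $\R$-divisor $M_W$ on $W$, such that $K_X+B+M$ is $\R$-Cartier for $M:=f_*M_W$; see \cite{BZ16}. We freely replace $W$ by a higher model. The g-pair is \emph{NQC} if $M_W$ is a non-negative combination of nef Cartier divisors.

Define $B_W$ by
\[K_W+B_W+M_W=f^*(K_X+B+M).\]
The \emph{log discrepancy} $A(E,X,B+M)$ of a prime divisor $E$ on $W$ is $1$ minus the coefficient of $E$ in $B_W$. The g-pair is \emph{klt} if all log discrepancies are positive. It is \emph{plt} if the coefficients of $B$ are at most $1$ and all exceptional divisors have positive log discrepancy. It is \emph{terminal} if it is klt and all exceptional divisors have log discrepancy greater than $1$. Two g-pairs with the same nef divisor $M_W$ on a common model $W$ are \emph{crepant birational} if they have the same divisor $B_W$.

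If $X$ is $\Q$-factorial, then $f^*M\geq M_W$ by the Negativity lemma. In that case $(X,B)$ is klt, respectively plt, whenever $(X,B+M)$ is.

\begin{rem}\label{rem:discrete}
Let $(X,B+M)$ be plt. Choose $W$ smooth with $B_W=\sum b_jF_j$ supported on a simple normal crossings divisor. For every prime divisor $E$ over $X$ we have
\[A(E,X,B+M)=A\Big(E,W,\sum F_j\Big)+\sum(1-b_j)\ord_EF_j.\]
The first summand is a non-negative integer, and $b_j\leq1$ for all $j$. Hence all log discrepancies lie in a finitely generated submonoid of $\R_{\geq0}$. Such a monoid has finite intersection with each bounded interval. In particular, the log discrepancies of a klt g-pair have a positive minimum.
\end{rem}

\begin{rem}\label{rem:extraction}
Over a klt g-pair there are only finitely many exceptional divisors of log discrepancy at most $1$, as in \cite[Proposition 2.36]{KM98}. By \cite[Lemma 4.5]{BZ16}, any set of them is exactly the set of exceptional divisors of a birational morphism from a $\Q$-factorial crepant model. Extracting all of them gives a $\Q$-factorial terminal crepant model.

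Any two such terminal models are isomorphic in codimension one. Indeed, a prime divisor on one of them has log discrepancy at most $1$, so it is not exceptional over the other. In particular, they have the same Picard number.
\end{rem}

\subsection{Adjunction}\label{subsection:adjunction}

Let $(X,B+S+M)$ be a $\Q$-factorial plt g-pair with $S=\lfloor B+S\rfloor$. Then $S$ is normal by \cite[Proposition 5.51]{KM98}, so its components are disjoint. Let $T$ be one of them. Take a log resolution $f\colon W\to X$ on which $M_W$ is defined, let $T_W$ be the strict transform of $T$, and write
\[K_W+T_W+\Delta_W+M_W=f^*(K_X+B+S+M).\]
The pushforwards $B_T$ and $M_T$ of $\Delta_W|_{T_W}$ and $M_W|_{T_W}$ define a klt g-pair $(T,B_T+M_T)$. We have $B_T\geq\Diff_T(B)$, and the usual pair $\big(T,\Diff_T(B)\big)$ is klt; see \cite[Definition 4.7 and Remark 4.8]{BZ16}.

We also use the structure of plt pairs in codimension two, see \cite[Section 3.3]{Kol13}. For each prime divisor $P$ on $T$ there is a positive integer $m_P$ such that:
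\begin{enumerate}[(i)]
\item $m_PD$ is Cartier at the generic point of $P$ for each Weil divisor $D$ on $X$,
\item the coefficient of $P$ in $\Diff_T(B)$ is at least $1-1/m_P$.
\end{enumerate}

\subsection{Minimal log discrepancies}

Let $(X,B+M)$ be a klt g-pair and let $V\subsetneq X$ be an irreducible closed subset. We denote by $\mld_V(X,B+M)$ the minimum of the log discrepancies of the divisors over $X$ whose centre is equal to $V$.

\begin{thm}[{\cite[Theorem 1.1]{Lan26}}]\label{thm:landi}
If $(X,B)$ is a klt pair, then the function $x\mapsto\mld_x(X,B)$ on the closed points of $X$ is lower semicontinuous.
\end{thm}

For a usual pair we also have, by \cite[Section 2]{Amb99},
\begin{equation}\label{eq:generalpoint}
\mld_x(X,B)=\mld_V(X,B)+\dim V\quad\text{for general }x\in V.
\end{equation}
Both statements pass to g-pairs by approximation.

\begin{lem}\label{lem:lsc}
Let $(X,B+M)$ be a $\Q$-factorial klt g-pair of dimension $n$. For $c\in\R$, let $X_{\leq c}$ be the set of closed points $x$ with $\mld_x(X,B+M)\leq c$. Then:
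\begin{enumerate}[\normalfont (a)]
\item $X_{\leq c}$ is closed, and $X_{\leq n}=X$,
\item an irreducible closed subset $V\subsetneq X$ lies in $X_{\leq c}$ if and only if
\[\mld_V(X,B+M)+\dim V\leq c.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\colon W\to X$ be a log resolution of $(X,B)$ on which $M_W$ is defined. Fix $\varepsilon\in(0,1)$ such that all coefficients of $B_W$ are at most $1-\varepsilon$. As $X$ is $\Q$-factorial, there are an effective $f$-exceptional divisor $F$ and an ample divisor $H$ on $X$ such that $f^*H-F$ is ample.

Let $k\geq2$ be an integer. Choose $t>0$ so that the coefficients of $tF$ are at most $\varepsilon/k$. The divisor $M_W+t(f^*H-F)$ is ample. Hence it is $\R$-linearly equivalent to a general effective $\R$-divisor $G$ whose coefficients are at most $\varepsilon/k$. Set $B_k:=B+f_*G$. The divisor $K_W+B_W+tF+G$ is numerically trivial over $X$, so by the Negativity lemma it equals $f^*(K_X+B_k)$.

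The divisor $B_W+k(tF+G)$ has simple normal crossings support and coefficients at most $1$. Therefore $k\ord_E(tF+G)\leq A(E,X,B+M)$ for each divisor $E$ over $X$. It follows that
\[\Big(1-\frac1k\Big)A(E,X,B+M)\leq A(E,X,B_k)\leq A(E,X,B+M).\]
Thus $(X,B_k)$ is klt. Moreover, $\mld_V(X,B+M)$ is both the limit and the supremum of the numbers $\mld_V(X,B_k)$, for every $V$.

A supremum of lower semicontinuous functions is lower semicontinuous, so $X_{\leq c}$ is closed by Theorem \ref{thm:landi}. A general point of $X$ lies in $X_{\leq n}$, which proves (a).

Next, apply \eqref{eq:generalpoint} to the countably many pairs $(X,B_k)$. We obtain
\[\mld_x(X,B+M)=\mld_V(X,B+M)+\dim V\]
for very general $x\in V$. These points are dense in $V$, so (b) follows from (a).
\end{proof}

\section{Cartier indices}\label{section:indices}

We use the following consequence of the relative basepoint free theorem \cite[Theorem 3.24]{KM98}.

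\begin{rem}\label{rem:descent}
Let $g\colon Y\to Y'$ be a birational morphism, and let $(Y,\Delta)$ be a klt pair such that $-(K_Y+\Delta)$ is $g$-nef. If $D$ is a $\Q$-Cartier Weil divisor on $Y'$ such that $g^*D$ is Cartier, then $D$ is Cartier. Indeed, $mg^*D$ is $g$-free and numerically $g$-trivial for all large $m$, so $mD$ is Cartier for all large $m$.
\end{rem}

Definition \ref{dfn:bounded} involves only terminal models, whereas the models of $S$ which occur in an MMP need be neither terminal nor $\Q$-factorial. The next two results close this gap.

\begin{lem}\label{lem:onedivisor}
Let $g\colon(Y,B_Y+M_Y)\to(Y',B_{Y'}+M_{Y'})$ be a crepant birational morphism between $\Q$-factorial klt g-pairs of dimension $d$. Assume that $g$ has exactly one exceptional divisor $E$, and that its log discrepancy is at least $\varepsilon>0$. Assume also that $r$ times any Weil divisor on $Y$ is Cartier, where $r$ is a positive integer. Then $r\cdot\lfloor2dr/\varepsilon\rfloor!$ times any Weil divisor on $Y'$ is Cartier.
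\end{lem}

\begin{proof}
Since $Y'$ is $\Q$-factorial, we have $\rho(Y/Y')=1$, and $-E$ is $g$-ample.

\medskip

\emph{Step 1.} We show that $M_Y$ is $g$-nef. Let $p\colon W\to Y$ be a model on which $M_W$ is defined, so that $p^*M_Y-M_W$ is effective and $p$-exceptional. Choose a curve contracted by $g$ through a point of $E$ over which $p$ is an isomorphism. Its strict transform does not lie in $\Exc(p)$, so $M_Y$ has non-negative degree on this curve. The claim follows as $\rho(Y/Y')=1$.

In particular, $-(K_Y+B_Y)\equiv_{Y'}M_Y$ is $g$-nef, and Remark \ref{rem:descent} applies to $g$.

\medskip

\emph{Step 2.} We find a curve $C$ contracted by $g$ such that
\begin{equation}\label{eq:curve}
0<-E\cdot C\leq2d/\varepsilon.
\end{equation}
Let $a\geq\varepsilon$ be the log discrepancy of $E$. Then $E$ has coefficient $1$ in $B_Y+aE$. Adjunction to the normalisation $E^\nu$ gives
\[(K_Y+B_Y+aE)|_{E^\nu}\sim_\R K_{E^\nu}+\Theta\quad\text{with }\Theta\geq0.\]
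Let $F$ be a general fibre of the Stein factorisation of $E^\nu\to Y'$. It is normal and of positive dimension. The divisor $L:=-E|_F$ is ample, and
\[-K_F\equiv aL+M_Y|_F+\Theta|_F\]
on curves in the smooth locus of $F$. A general complete intersection curve $\Gamma\subseteq F$ lies in this locus and is not contained in $\Supp\Theta$. By Step 1 we obtain $-K_F\cdot\Gamma\geq aL\cdot\Gamma>0$. By bend and break \cite[Theorem II.5.8]{Kol96} there is a rational curve $C'\subseteq F$ with
\[L\cdot C'\leq2\dim F\cdot\frac{L\cdot\Gamma}{-K_F\cdot\Gamma}\leq\frac{2d}{\varepsilon}.\]
The image $C$ of $C'$ in $Y$ satisfies \eqref{eq:curve}.

\medskip

\emph{Step 3.} By \eqref{eq:curve}, the number $m:=-rE\cdot C$ is a positive integer with $m\leq2dr/\varepsilon$. Let $D$ be a Weil divisor on $Y'$, and write $g^*D=g_*^{-1}D+cE$. Intersecting with $C$ gives
\[mc=rg_*^{-1}D\cdot C\in\Z.\]
Hence $mg^*D$ is a Weil divisor, and $rmg^*D$ is Cartier. Then $rmD$ is Cartier by Step 1.
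\end{proof}

\begin{prop}\label{prop:allmodels}
Let $(T,B_T+M_T)$ be a klt g-pair which has bounded indices. Then there is a positive integer $r$ with the following property.

Let $(T',B_{T'}+M_{T'})$ be a g-pair crepant birational to $(T,B_T+M_T)$, such that $(T',\Delta')$ is a klt pair for some $\Delta'$. Then $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $T'$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ be the smallest log discrepancy of $(T,B_T+M_T)$. Let $\rho$ be the common Picard number of its $\Q$-factorial terminal crepant models, and let $r_0$ be as in Definition \ref{dfn:bounded}.

By Remark \ref{rem:extraction} there is a chain of crepant birational morphisms
\[T_0\longrightarrow T_1\longrightarrow\dots\longrightarrow T_k\longrightarrow T'\]
in which each $T_j$ is $\Q$-factorial, the g-pair on $T_0$ is terminal, each morphism $T_j\to T_{j+1}$ has exactly one exceptional divisor, and $T_k\to T'$ is small. Then $k\leq\rho$. Define
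\[r_{j+1}:=r_j\cdot\lfloor2r_j\dim T/\varepsilon\rfloor!\quad\text{and}\quad r:=r_\rho.\]
These numbers do not depend on $T'$. By Lemma \ref{lem:onedivisor} and induction, $r$ times any Weil divisor on $T_k$ is Cartier.

Since $T_k\to T'$ is small, a $\Q$-Cartier Weil divisor $D$ on $T'$ pulls back to a Weil divisor, and $(T',\Delta')$ pulls back to a klt pair. Hence $rD$ is Cartier by Remark \ref{rem:descent}.
\end{proof}

We now pass from the divisor to the ambient variety.

\begin{lem}\label{lem:lift}
Let $(X,B+S+M)$ be a $\Q$-factorial plt g-pair with $S=\lfloor B+S\rfloor$, and let $T$ be a component of $S$. Assume that the coefficients of $B_T$ are at most $1-\varepsilon$ for some $\varepsilon\in(0,1]$. Assume also that $r$ times any $\Q$-Cartier Weil divisor on $T$ is Cartier, where $r$ is a positive integer. Then $r\cdot\lfloor1/\varepsilon\rfloor!$ times any Weil divisor on $X$ is Cartier at each point of $T$.
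\end{lem}

\begin{proof}
Let $D$ be a Weil divisor on $X$, and set $D_1:=\lfloor1/\varepsilon\rfloor!\cdot D$ and $D_2:=rD_1$. In the notation of Subsection \ref{subsection:adjunction} we have $m_P\leq1/\varepsilon$ for all $P$. Hence there is a closed subset $Z\subseteq T$, of codimension at least $2$ in $T$, such that $D_1$ is Cartier at each point of $T\setminus Z$. The line bundle $\OO_X(D_1)|_{T\setminus Z}$ defines a Weil divisor class on $T$, which is $\Q$-Cartier because $D_1$ is. Therefore $\OO_X(D_2)|_{T\setminus Z}$ extends to a line bundle $\mathcal L$ on $T$.

Define the $\OO_T$-module $\mathcal Q$ by the exact sequence
\[0\longrightarrow\OO_X(D_2-T)\longrightarrow\OO_X(D_2)\longrightarrow\mathcal Q\longrightarrow0.\]
Since $X$ is $\Q$-factorial and klt, the first two sheaves are Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Hence $\mathcal Q$ has depth at least $\dim X-1$ at each closed point of its support. In particular, it is a torsion free $S_2$ sheaf on the normal variety $T$. It agrees with $\mathcal L$ on $T\setminus Z$, and thus $\mathcal Q\simeq\mathcal L$.

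Fix $x\in T$, and work in a small affine neighbourhood of $x$. Lift a generator of $\mathcal Q$ to a section of $\OO_X(D_2)$, and let $G\sim D_2$ be the effective divisor of this section. Then $T\cap\Supp G\subseteq Z$. On the other hand, $G$ is $\Q$-Cartier, so $T\cap\Supp G$ is empty or has pure codimension one in $T$. It is therefore empty, and $D_2$ is Cartier at $x$.
\end{proof}

\section{On termination with discrete log discrepancies}\label{section:termination}

For usual pairs, the following is Shokurov's argument \cite{Sho04} combined with Theorem \ref{thm:landi}. We give the proof in full, since we need it for g-pairs.

\begin{prop}\label{prop:shokurov}
Let $\Lambda\subseteq\R_{\geq0}$ be a set such that $\Lambda\cap[0,n]$ is finite. Then there is no infinite sequence of flips
\[(X_1,B_1+M_1)\dashrightarrow(X_2,B_2+M_2)\dashrightarrow\cdots\]
of projective $\Q$-factorial klt g-pairs of dimension $n$ in which all log discrepancies of all the g-pairs belong to $\Lambda$.
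\end{prop}

\begin{proof}
Assume that such a sequence exists. Let $F_i\subseteq X_i$ be the flipping locus and $F_i^+\subseteq X_{i+1}$ the flipped locus of the $i$-th step. Both are the preimage of the locus where the base of the flip is not $\Q$-factorial. Thus $X_i\setminus F_i\simeq X_{i+1}\setminus F_i^+$, and a divisor $E$ has centre in $F_i$ if and only if it has centre in $F_i^+$. For such a divisor the Negativity lemma gives, as in \cite[Lemma 3.38]{KM98},
\begin{equation}\label{eq:strict}
A(E,X_i,B_i+M_i)<A(E,X_{i+1},B_{i+1}+M_{i+1}).
\end{equation}

\medskip

\emph{Step 1.} We choose two numbers $a$ and $d$. Let $a_i$ be the smallest log discrepancy with respect to $(X_i,B_i+M_i)$ of a divisor with centre in $F_i$. By Lemma \ref{lem:lsc}(a), the number $a_i$ lies in the finite set $\Lambda\cap[0,n]$. Let $a$ be the smallest value which the sequence $(a_i)$ takes infinitely often. After discarding finitely many steps we have $a_i\geq a$ for all $i$.

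Choose $d$ such that, for infinitely many $i$, there is an irreducible closed subset $V_i\subseteq F_i$ with
\begin{equation}\label{eq:centre}
\dim V_i=d\quad\text{and}\quad\mld_{V_i}(X_i,B_i+M_i)=a.
\end{equation}
For every $i$, let $W_i:=(X_i)_{\leq a+d}$. This set is closed by Lemma \ref{lem:lsc}(a), and the $i$-th flip identifies
\[U_i:=W_i\setminus F_i\quad\text{with}\quad W_{i+1}\setminus F_i^+.\]

\medskip

\emph{Step 2.} We show that
\begin{equation}\label{eq:small}
\dim(W_{i+1}\cap F_i^+)<d\quad\text{for all }i.
\end{equation}
Otherwise this intersection contains an irreducible closed subset $V$ of dimension $d$. By Lemma \ref{lem:lsc}(b), some divisor with centre $V$ has log discrepancy at most $a$ on $X_{i+1}$. Its centre on $X_i$ lies in $F_i$, and by \eqref{eq:strict} its log discrepancy on $X_i$ is less than $a$. This contradicts $a_i\geq a$.

\medskip

\emph{Step 3.} For an algebraic set $Y$, let $N(Y)$ be the span of the classes of $d$-dimensional subvarieties in the Borel--Moore homology group $H_{2d}^{BM}(Y,\Q)$. This is a finite-dimensional vector space. Restriction to an open subset $U\subseteq Y$ gives a surjection $N(Y)\to N(U)$. It is bijective when $\dim(Y\setminus U)<d$, because then $H_{2d}^{BM}(Y\setminus U,\Q)=0$. By \eqref{eq:small} we obtain surjections
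\[N(W_i)\longrightarrow N(U_i)\simeq N(W_{i+1}).\]

If $V_i$ is as in \eqref{eq:centre}, then $V_i\subseteq W_i$ by Lemma \ref{lem:lsc}(b). Its class in $N(W_i)$ is non-zero since $W_i$ is projective, and it restricts to zero on $U_i$. Thus the non-increasing sequence of non-negative integers $\dim N(W_i)$ drops infinitely often, which is absurd.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:flops}]
Consider a $(K_X+B+M)$-MMP
\[X=X_1\dashrightarrow X_2\dashrightarrow\cdots\]
all of whose steps are $(K_X+B+S+M)$-trivial. Denote by $B_i$, $S_i$ and $M_i$ the pushforwards of $B$, $S$ and $M$. Each $X_i$ is $\Q$-factorial, and each g-pair $(X_i,B_i+M_i)$ is klt. By the Negativity lemma, $(X_i,B_i+S_i+M_i)$ is crepant birational to $(X,B+S+M)$.

\medskip

\emph{Step 1.} We show by induction that no component of $S$ is contracted and that each $(X_i,B_i+S_i+M_i)$ is plt. Assume this for $X_i$, so that the components of $S_i$ are disjoint. The divisor $S_i$ is positive on the extremal ray of the $i$-th step. Suppose that this step contracts a component $T_i$ of $S_i$. Then a curve $C$ spanning the ray lies in $T_i$, and
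\[S_i\cdot C=T_i\cdot C<0,\]
a contradiction. The only divisors of log discrepancy zero are the components of $S$, and none of them is exceptional over $X_{i+1}$. Hence $(X_{i+1},B_{i+1}+S_{i+1}+M_{i+1})$ is plt.

\medskip

\emph{Step 2.} We prove (a). Let $T$ be a component of $S$, and let $T_i$ be its strict transform on $X_i$. Carry out the adjunction of Subsection \ref{subsection:adjunction} on a common log resolution of $X$ and $X_i$. The divisors $\Delta_W$ and $M_W$ are the same for both models. Thus $(T_i,B_{T_i}+M_{T_i})$ is crepant birational to $(T,B_T+M_T)$.

In particular, the coefficients of $B_{T_i}$ are at most $1-\varepsilon$, where $\varepsilon\in(0,1]$ is the smallest log discrepancy of $(T,B_T+M_T)$. The pair $\big(T_i,\Diff_{T_i}(B_i)\big)$ is klt, so Proposition \ref{prop:allmodels} applies to $T_i$. Together with Lemma \ref{lem:lift}, it gives a positive integer $R_T$, depending only on $(T,B_T+M_T)$, such that $R_TS_i$ is Cartier at each point of $T_i$.

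Let $R$ be the product of the numbers $R_T$. Outside its support $S_i$ is the zero divisor, so $RS_i$ is Cartier on the whole of $X_i$. The number $R$ depends neither on $i$ nor on the chosen MMP.

\medskip

\emph{Step 3.} We prove (b). For every divisor $E$ over $X$ we have
\[A(E,X_i,B_i+M_i)=A(E,X,B+S+M)+\ord_ES_i.\]
By Remark \ref{rem:discrete}, the first summand lies in a fixed finitely generated submonoid of $\R_{\geq0}$. By Step 2, the second summand lies in $\frac1R\Z_{\geq0}$. Hence the log discrepancies of all the g-pairs $(X_i,B_i+M_i)$ lie in one finitely generated submonoid of $\R_{\geq0}$.

There are only finitely many divisorial contractions in the MMP, as each of them lowers the Picard number. The MMP therefore terminates by Proposition \ref{prop:shokurov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The divisor $K_X+B+S+M$ stays numerically trivial on every model of a $(K_X+B+M)$-MMP. Hence Theorem \ref{thm:flops} applies to every such MMP.
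\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $Y$ be a projective $\Q$-factorial klt variety. Since $Y$ has rational singularities, the group of Weil divisors modulo Cartier divisors on $Y$ is finitely generated \cite[Lemma 1.1]{Kaw88}. It is also torsion, and hence finite. Applying this to finitely many varieties $Y$, we see that each $(T,B_T+M_T)$ has bounded indices. Now use Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The pair $(X,S)$ is plt, and adjunction gives the pair $(T,0)$ on each component $T$ of $S$. Its $\Q$-factorial terminal crepant models are the minimal models of $T$, and they are isomorphic to $T$ in codimension one.

In case (i) there are finitely many of them. In case (ii) the only one is $T$, since minimal models are connected by flops \cite{Kaw08} and $T$ contains no rational curves. In case (iv) all of them are isomorphic to $T$ by \cite{CO15}. In these three cases $(T,0)$ has bounded indices by the previous proof. In case (iii) every minimal model of $T$ is smooth, by \cite{Kaw08} and \cite{Nam06}, so we may take $r=1$ in Definition \ref{dfn:bounded}. The result follows from Theorem \ref{thm:main}.
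\end{proof}

\begin{exa}\label{exa:blowup}
Let $n\geq4$ and let $T\subseteq(\PP^1)^n$ be as in Corollary \ref{cor:smooth}(iv). Choose any smooth divisors $\Gamma_1,\dots,\Gamma_k$ on $T$, which are allowed to intersect. Blow them up one after another, each time regarding $\Gamma_j$ as a divisor on the strict transform of $T$, which is isomorphic to $T$. We obtain a smooth rational variety $X$ with an anticanonical divisor $S\simeq T$. By Corollary \ref{cor:smooth}, every MMP on $X$ terminates.

The normal bundle of $S$ is
\[N=-K_{(\PP^1)^n}|_T-\sum\Gamma_j.\]
For a fixed ample divisor $H$ on $T$ we have $N\cdot H^{n-2}<0$ as soon as $\sum\Gamma_j$ has large degree. Then $H^0(S,mN)=0$ for all $m>0$, and so $h^0(X,-mK_X)=1$ for all $m\geq0$. In particular, neither $K_X$ nor $-K_X$ is big.
\end{exa}

\begin{thebibliography}{AHK07}

\bibitem[AHK07]{AHK07}
V.~Alexeev, C.~D. Hacon, and Y.~Kawamata, \emph{Termination of (many) 4-dimensional log flips}, Invent. Math. \textbf{168} (2007), 433--448.

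\bibitem[Amb99]{Amb99}
F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Bir07]{Bir07}
C.~Birkar, \emph{Ascending chain condition for log canonical thresholds and termination of log flips}, Duke Math. J. \textbf{136} (2007), 173--180.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[CO15]{CO15}
S.~Cantat and K.~Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. \textbf{137} (2015), 1013--1044.

\bibitem[Has26]{Has26}
K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HQZ25]{HQZ}
J.~Han, L.~Qi, and Z.~Zhuang, \emph{Boundedness in general type MMP}, arXiv:2506.20183.

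\bibitem[Kaw88]{Kaw88}
Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. (2) \textbf{127} (1988), 93--163.

\bibitem[Kaw91]{Kaw91}
Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kaw08]{Kaw08}
Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419--423.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol. 200, Cambridge University Press, 2013.

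\bibitem[Lan26]{Lan26}
A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[LT21]{LT}
V.~Lazi\'c and N.~Tsakanikas, \emph{Special MMP for log canonical generalised pairs}, with an appendix joint with X.~Jiang, arXiv preprint, 2021.

\bibitem[Nam06]{Nam06}
Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[OAI26a]{OAIa}
OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAIb}
OpenAI, \emph{Termination for projective log canonical fourfolds with rational boundary}, preprint, 2026, github.com/openai/math.

\bibitem[RC26]{RC26}
\emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\bibitem[Tra26]{Tra26}
P.~Q.~B. Tran, \emph{Termination of flips for uniruled generalized log canonical pairs with positive dimensional maximal rationally connected fibration}, arXiv:2612.30994.

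\end{thebibliography}

\end{document}
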